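# Synthetic Control with Many Mixed-Frequency Controls: Oracle Efficiency, Exact Bias and Placebo Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic control methods are often applied with many control units, which may be observed at different frequencies. In the standard factor model the estimator is then known to be consistent, but its error at the scale that matters for inference has not been determined. This paper determines it for the original estimator and its mixed-frequency version, allowing serially correlated non-Gaussian errors and trending factors. With $J$ controls and $T_0$ pre-treatment periods, we first prove that the estimator is asymptotically equivalent to least squares on the true factors when $J/\sqrt{T_0}\to\infty$ and the noisiest controls surround the treated unit. We then show that both conditions are essentially necessary and compute the bias when they fail. In particular, mixing frequencies can create a bias that diverges relative to the standard error. An explicit linear penalty removes the second condition. Finally, we prove that placebo inference is asymptotically exact without random assignment, for any post-treatment horizon.

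## 1 Introduction

The synthetic control method (SCM) of Abadie and Gardeazabal (2003) and Abadie et al. (2010) estimates the untreated path of a treated unit by a convex combination of control units. Its usual justification is a factor model: weights that reproduce the pre-treatment outcomes should also reproduce the unobserved factor loadings. The weights, however, are fitted to noisy series. With a fixed number of controls they miss the loadings however long the sample is (Ferman and Pinto, 2021). With a growing number they recover the loadings in the limit (Ferman, 2021). A confidence interval for an average effect requires more, namely the behavior of the error at the scale $T_0^{-1/2}$.

Mixed-frequency data make this question more pressing. Zhang, Gong and Zhang (2026) propose a mixed-frequency SCM (MF-SCM) that estimates unit weights jointly with the MIDAS lag weights of Ghysels et al. (2004). They prove that it is asymptotically optimal among weighted averages when $J^2/\sqrt{T_0}$ is small relative to the best pre-treatment risk. Following Li (2020), they also give a limit distribution for fixed $J$. That result needs a regression error uncorrelated with the controls, which generally fails in a factor model. Three questions therefore remain. Is the estimator efficient, rather than merely best among weighted averages? Does mixing frequencies bias it? When is inference valid?

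In this paper, we answer these questions for the original SCM and for MF-SCM with nonnegative lag weights. First, we prove an oracle property. If $J/\sqrt{T_0}\to\infty$ and the treated unit's loadings are surrounded by those of the noisiest controls, the estimator is asymptotically equivalent to the infeasible regression on the true factors. The number of controls may be any power of $T_0$ above one half, and no factor is estimated.

Next, we derive the leading bias in every regime of $J/\sqrt{T_0}$ and show that the two conditions are sharp. With many controls, the synthetic unit is pulled toward the noisiest ones by an amount of order $\{\log(J/\sqrt{T_0})/T_0\}^{1/2}$. Sampling frequency changes the noise level, so this bias arises naturally in mixed-frequency panels. We propose a penalty that cancels it and keeps the weights convex.

Furthermore, we prove that the placebo distribution consistently estimates the sampling distribution of the average effect, even if the treated unit was selected on its loadings. When $J/\sqrt{T_0}$ has a finite positive limit, the coverage of the same procedure can be arbitrarily close to zero.

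The closest work is that of Ferman (2021) and Hirshberg (2021). Ferman proves consistency of the synthetic loadings. Hirshberg compares the estimator with the minimizer of the expected loss, and obtains normality when the two differ negligibly. For simplex weights and one treated unit, the bound in his Example 1 has order $T_0^{-1/4}$ up to logarithms. We use the observation, due to him and to Ferman and Pinto (2021), that noise in the controls acts as a ridge penalty. Our new step is to retain the cross products of treated and control errors, which turn out to determine the weights.

Other methods obtain normal limits by estimating the factors (Xu, 2017; Bai and Ng, 2021; Bai and Wang, 2026), by adding ridge penalties and time weights (Arkhangelsky et al., 2021), or by cross-fitting over time (Chernozhukov et al., 2018). Imbens and Viviano (2023) study a post-treatment period that is short relative to $T_0$, and Arkhangelsky and Hirshberg (2023) study many treated units. Abadie and Vives-i-Bastida (2022) and Sun et al. (2024) warn of overfitting to noisy or disaggregated series. Our results give the size and direction of that effect.

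Placebo tests are usually justified by random assignment or exchangeable units (Hahn and Shi, 2017; Lei and Sudijono, 2024; Liu and Xu, 2026). Our argument follows the idea of Conley and Taber (2011) that controls can reveal the error distribution of the treated unit. The oracle property is what makes this idea work at long horizons.

Section 2 defines the estimators. Section 3 establishes the oracle property, Section 4 the distribution theory, and Section 5 the inference theory. Section 6 works out a mixed-frequency example and Section 7 concludes. All proofs are in the Appendix.

## 2 SCM with many mixed-frequency controls

Unit $1$ is treated after period $T_0$, and units $j=2,\dots,J+1$ are controls. Let $\mathcal T_0=\{1,\dots,T_0\}$ and $\mathcal T_1=\{T_0+1,\dots,T_0+T_1\}$, with time measured at the frequency of the treated unit. We observe $Y_{1,t}=Y^N_{1,t}+\alpha_{1,t}1\{t\in\mathcal T_1\}$. The target is the average treatment effect (ATE) $\alpha_1=T_1^{-1}\sum_{t\in\mathcal T_1}\alpha_{1,t}$.

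Control $j$ supplies a vector $\mathbf Y_{j,t}$ of $K_j\le K$ series aligned with this frequency. A control at the same frequency supplies its outcome. A higher-frequency control supplies its within-period observations, or a fixed dictionary of averages of them. A lower-frequency control supplies a distributed lag reconstruction from covariates, whose coefficients we take as given. The aligned series follow the factor model

$$Y^N_{1,t}=\delta_t+\lambda_1'f_t+\epsilon_{1,t},\qquad \mathbf Y_{j,t}=\delta_t\mathbf 1+\Lambda_jf_t+\epsilon_{j,t},\tag{2.1}$$

where $f_t\in\mathbb R^r$ and $\Lambda_j$ has rows $\lambda_{jk}'$. If the factors evolve at a higher frequency, $f_t$ stacks their within-period values.

Let $\mathcal H$ be the simplex of weights $w=(w_{jk})$, with blocks $w_j\in\mathbb R^{K_j}$. The MF-SCM weight minimizes over $\mathcal H$ the loss

$$\mathcal L(w)=\frac12\sum_{t\in\mathcal T_0}\Big(Y_{1,t}-\sum_jw_j'\mathbf Y_{j,t}\Big)^2.\tag{2.2}$$

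The unit weight is $\mathbf 1'w_j$ and the lag weights are $w_j/\mathbf 1'w_j$. If every $K_j=1$, this is the original SCM with all pre-treatment outcomes as predictors. Ties are broken by least norm. Given $\hat w$, define

$$\hat\alpha_1=\frac1{T_1}\sum_{t\in\mathcal T_1}\Big(Y_{1,t}-\sum_j\hat w_j'\mathbf Y_{j,t}\Big),\qquad \hat\lambda=\sum_j\Lambda_j'\hat w_j .$$

Let $\gamma_1(h)$ and $\Gamma_j(h)$ be the autocovariances of $\epsilon_{1,t}$ and $\epsilon_{j,t}$, and write $\Gamma_j=\Gamma_j(0)$. Define

$$\Sigma_j=\sum_{h\in\mathbb Z}\gamma_1(h)\Gamma_j(h),\qquad s_{jk}=(\Sigma_j)_{kk}^{1/2}.$$

We call $s_{jk}$ the *noise level* of series $(j,k)$. It is the asymptotic standard deviation of $T_0^{-1/2}\sum_{t\in\mathcal T_0}\epsilon_{1,t}\epsilon_{jk,t}$. With $\bar\Phi$ the standard normal upper tail, define $\kappa$ and $q>0$ by

$$\kappa=J/\sqrt{T_0},\qquad \kappa\,\bar\Phi(q)=q.\tag{2.3}$$

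Then $q\sim\sqrt{2\log\kappa}$ as $\kappa\to\infty$.

The loss (2.2) rewards a series whose error happens to be correlated with that of the treated unit. For large $\kappa$, only series whose cross product exceeds about $q$ standard deviations receive weight, and noisier series gain more from such luck. To offset this, we define the *noise-penalized* SCM (NP-SCM) as the minimizer over $\mathcal H$ of

$$\mathcal L(w)+q\sqrt{T_0}\sum_{j,k}\hat s_{jk}w_{jk}.\tag{2.4}$$

Abadie and L'Hour (2021) also use a penalty linear in the weights, for the different purpose of limiting interpolation. Algorithm 1 gives the details.

**Algorithm 1 (NP-SCM).**

1. Regress the treated series, and each control series, on the series of the other control units over $\mathcal T_0$. Constrain the coefficients to sum to one and to have $\ell_1$ norm at most $\log T_0$.
2. From each residual series $\hat\epsilon$ compute $\hat\gamma(h)=T_0^{-1}\sum_t\hat\epsilon_{t+|h|}\hat\epsilon_t$.
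3. Set $\hat s_{jk}^2=\max\{0,\sum_{|h|\le T_0^{1/4}}\hat\gamma_1(h)\hat\gamma_{jk}(h)\}$.
4. Solve (2.3) for $q$, minimize (2.4), and compute $\hat\alpha_1$.

## 3 Oracle Optimality

Limits are taken as $T_0\to\infty$, and $T_1\ge1$ may depend on $T_0$ in any way. The letters $c$ and $C$ denote positive constants. Let $A=\sum_{t\in\mathcal T_0}f_tf_t'$ and $\bar f=T_1^{-1}\sum_{t\in\mathcal T_1}f_t$.

Our benchmark is an oracle that observes $\delta_t$ and $f_t$. It computes

$$\lambda^{\rm or}=A^{-1}\sum_{t\in\mathcal T_0}f_t(Y_{1,t}-\delta_t),\qquad \alpha_1^{\rm or}=\frac1{T_1}\sum_{t\in\mathcal T_1}(Y_{1,t}-\delta_t)-\bar f'\lambda^{\rm or}.$$

Its standard error has order $d_T$, where $d_T^2=T_1^{-1}+\bar f'A^{-1}\bar f$.

**Assumption 1.** *The numbers $r$ and $K$ are fixed, $\delta_t$ and $f_t$ are nonrandom, and $A\succeq cT_0I$.*

**Assumption 2.** *(i) For all units, $\epsilon_{j,t}=\sum_{l\ge0}\Theta_{j,l}\xi_{j,t-l}$. The $\xi_{j,t}$ are i.i.d. vectors of fixed dimension with independent sub-Gaussian coordinates of mean zero and variance one.*

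*(ii) The characteristics $\vartheta_j$ of the controls (frequency, $K_j$, $\Lambda_j$ and the $\Theta_{j,l}$) are i.i.d. from a fixed distribution and independent of the innovations. The characteristics of the treated unit are fixed.*

*(iii) $\|\Lambda_j\|\le C$, $\|\Theta_{j,l}\|\le C(1+l)^{-2}$ and $\Gamma_j\succeq cI$. The spectral density of $\epsilon_{1,t}$ is bounded away from zero.*

Assumption 1 permits trends, breaks and realized unit root paths. Assumption 2 permits serial correlation, heteroskedasticity related to the loadings, and correlation among the series of one unit. The treated unit is not a draw from the population of controls.

Define the measure $\nu(\cdot)=\mathbb E\sum_k1\{(\lambda_{jk},s_{jk})\in\cdot\,\}$. Let $\mathcal K$ be its support, and let $\mathcal C$ be the convex hull of the loadings appearing in $\mathcal K$.

**Assumption 3.** *$\lambda_1$ lies in the interior of $\mathcal C$.*

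**Assumption 4.** *$T_0^{a_0}\le J\le T_0^{1/a_0}$ for some $a_0>0$.*

**Assumption 5.** *There are $s_0,\rho_0,p_0>0$ such that $\nu\{s\ge s_0\}>0$ and, for every unit vector $u$,*
$$\nu\{u'(\lambda-\lambda_1)\ge\rho_0\mid s\}\ge p_0\quad\text{for almost every }s\ge s_0.$$

Assumption 3 is the usual convex hull requirement, placed on the loadings. Assumption 4 allows $J$ to be far smaller or far larger than $T_0$. Assumption 5 says that the noisiest series surround the treated unit. It follows from Assumption 3 if the noise level is constant or independent of the loadings.

**Theorem 1.** *Let Assumptions 1–4 hold and $J/\sqrt{T_0}\to\infty$. For NP-SCM, and for MF-SCM if Assumption 5 also holds,*

$$\|A^{1/2}(\hat\lambda-\lambda^{\rm or})\|=O_p(1/q),\qquad \hat\alpha_1-\alpha_1^{\rm or}=O_p(d_T/q).\tag{3.1}$$

*If also $T_1\to\infty$ and $\max_{t\in\mathcal T_0}f_t'A^{-1}f_t\to0$, then $(\hat\alpha_1-\alpha_1)/\mathrm{sd}(\alpha_1^{\rm or}-\alpha_1)\xrightarrow{d}N(0,1)$.*

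Since $q\to\infty$, Theorem 1 says that not observing the factors costs nothing to first order. If $\epsilon_{1,t}$ is Gaussian white noise and the effects are fixed parameters, $\alpha_1^{\rm or}$ is the minimum variance unbiased estimator even with the factors revealed. The synthetic control is then efficient in this strong sense. Its limit is normal, in contrast with the projection limits obtained for fixed $J$.

## 4 Distribution Theory

We now determine the error of the unpenalized estimator without the two conditions of Theorem 1. It is governed by

$$\hat\beta=T_0^{-1/2}\sum_{t\in\mathcal T_0}f_t\Big(Y_{1,t}-\sum_j\hat w_j'\mathbf Y_{j,t}\Big),$$

which measures how much of the factors is left in the residual.

For $X\in\mathbb R^{K_j}$, let $\omega_j(X)$ maximize $X'\omega-\frac12\omega'\Gamma_j\omega$ over $\omega\ge0$. If $K_j=1$, then $\omega_j(X)=X_+/\Gamma_j$. Let $z_j\sim N(0,\Sigma_j)$ given $\vartheta_j$, and consider the following $r+1$ equations in $(\mu,\beta)$:

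$$\kappa_0\,\mathbb E\big[(\mathbf 1,\Lambda_j)'\,\omega_j(z_j+\Lambda_j\beta-\mu\mathbf 1)\big]=(1,\lambda_1')'.\tag{4.1}$$

Let $\mathcal B_0$ be the set of $\beta$ that solve (4.1), for some $\mu$, when $\kappa_0$ is replaced by $1$ and $z_j$ by $0$. Finally, define the *noise envelope*

$$S(\lambda)=\max\{s:(\lambda,s)\in\operatorname{conv}\mathcal K\}.$$

This concave function is the largest average noise level among mixtures of controls with mean loading $\lambda$. Write $\partial S$ for its set of supergradients.

**Theorem 2.** *Under Assumptions 1–4, MF-SCM satisfies, for some $c>0$,*

$$A^{1/2}(\hat\lambda-\lambda^{\rm or})=-\sqrt{T_0}\,A^{-1/2}\hat\beta+O_p(T_0^{-c}),\qquad \hat\alpha_1-\alpha_1^{\rm or}=\sqrt{T_0}\,\bar f'A^{-1}\hat\beta+O_p(d_TT_0^{-c}).\tag{4.2}$$

*(i) If $\kappa\to0$, then $\operatorname{dist}(\kappa\hat\beta,\mathcal B_0)\xrightarrow{p}0$.*

*(ii) If $\kappa\to\kappa_0\in(0,\infty)$, then (4.1) has a unique solution $(\mu,\beta)$, and $\hat\beta\xrightarrow{p}\beta$.*

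*(iii) If $\kappa\to\infty$, then $\operatorname{dist}(-\hat\beta/q,\,\partial S(\lambda_1))\xrightarrow{p}0$.*

*(iv) If $\kappa\to\infty$, $K_j=1$, and all controls have the same error variance and noise level $s$, then $q\hat\beta\xrightarrow{p}s\eta$, where $\eta$ is the unique solution of $\mathbb E[(\lambda_j-\lambda_1)e^{\eta'\lambda_j}]=0$.*

*In each of (i) and (ii), zero is a possible limit for at most one value of $\lambda_1$.*

Part (iii) shows that the synthetic loadings move up the gradient of the noise envelope. Part (iv) shows that the remainder in (3.1) cannot be improved for MF-SCM. Its equation is that of entropy balancing (Hainmueller, 2012), applied to loadings that the researcher never observes.

Let $\mathcal C^*$ be the convex hull of the loadings in $\mathcal K$ that have the largest noise level. When $A/T_0$ converges, Theorem 2 gives the following exact orders, apart from one exceptional value of $\lambda_1$ in each row.

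| Regime | Order of $\hat\lambda-\lambda^{\rm or}$ |
|---|---|
| $\kappa\to0$ | $1/J$ |
| $\kappa\to\kappa_0\in(0,\infty)$ | $T_0^{-1/2}$ |
| $\kappa\to\infty$ and $\lambda_1\notin\mathcal C^*$ | $(\log\kappa/T_0)^{1/2}$ |
| $\kappa\to\infty$, equal noise as in (iv) | $(T_0\log\kappa)^{-1/2}$ |

**Corollary 1.** *Let Assumptions 1, 2 and 4 hold, with $A/T_0\to\Sigma_f$ and $\kappa\to\kappa_0\in[0,\infty]$. Suppose the noise level takes finitely many values. For Lebesgue-almost every $\lambda_1$ in the interior of $\mathcal C$, MF-SCM satisfies $\sqrt{T_0}(\hat\lambda-\lambda^{\rm or})\xrightarrow{p}0$ if and only if $\kappa_0=\infty$ and $\lambda_1\in\mathcal C^*$.*

## 5 Inference Theory

The variance of the oracle depends on the unobserved factors and on the serial correlation of the errors. By Theorem 1, however, the error of $\hat\alpha_1$ is to first order a linear function of the unit's own shocks, with coefficients free of its loadings. Placebo runs can therefore estimate its distribution. Let $\mathcal P$ be a set of controls observed at the frequency of the treated unit.

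**Algorithm 2 (Placebo inference for the ATE).**

1. Compute $\hat\alpha_1$ and the root mean squared pre-treatment residual $\hat\sigma_1$.
2. For each $j\in\mathcal P$, treat $j$ as the treated unit and use the other $J-1$ controls to compute $\hat\alpha_j$ and $\hat\sigma_j$.
3. Let $\hat G$ be the empirical distribution function of $|\hat\alpha_j|/\hat\sigma_j$ over $j\in\mathcal P$.
4. Report the interval $\mathcal I=[\hat\alpha_1\pm\hat\sigma_1\hat G^{-1}(1-\alpha)]$.

This inverts the placebo test of Abadie et al. (2010), with the scaled ATE as the test statistic.

**Assumption 6.** *$\mathcal P=\{j:\vartheta_j\in\mathcal D\}$ for a set $\mathcal D$ of positive probability. Almost surely on $\mathcal D$, $K_j=1$, the loading lies in the interior of $\mathcal C$, and $\Theta_{j,l}=\varrho_j\Theta_{1,l}$ for a scalar $\varrho_j>0$. The coordinates of $\xi_{j,t}$ have bounded densities.*

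Assumption 6 requires placebo errors to resemble the treated unit's errors up to scale. It does not require their loadings to resemble $\lambda_1$.

**Theorem 3.** *Let Assumptions 1–4 and 6 hold, and let $\alpha\in(0,1)$.*

*(i) Suppose $J/\sqrt{T_0}\to\infty$. Use NP-SCM, or use MF-SCM if Assumption 5 holds at $\lambda_1$ and at almost every placebo loading. Then, for every sequence $T_1\ge1$,*

$$\sup_y\big|\hat G(y)-\mathbb P(|\hat\alpha_1-\alpha_1|/\hat\sigma_1\le y)\big|\xrightarrow{p}0,\qquad \mathbb P(\alpha_1\in\mathcal I)\to1-\alpha .$$

*(ii) Suppose $\kappa\to\kappa_0\in(0,\infty)$, $A/T_0\to\Sigma_f$, $\bar f\to f_\infty\ne0$, and $T_1/T_0$ has a finite positive limit. Then for MF-SCM*

$$\inf_{\lambda_1\in\operatorname{int}\mathcal C}\ \limsup_{T_0\to\infty}\ \mathbb P(\alpha_1\in\mathcal I)=0 .$$

Consider the original SCM, with identically distributed errors and control loadings that have a density. Part (i) then applies to every treated unit inside the hull, however it was selected. Part (ii) shows that the growth condition on $J$ cannot be dropped.

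## 6 An Example

Let monthly outcomes be $\ell_jg_\tau+e_{j,\tau}$, with i.i.d. standard normal errors. We condition on a typical path of an i.i.d. factor $g_\tau$ with mean one and variance one, and take $T_1=T_0$ and $\kappa\to\infty$. The treated unit has $\ell_1=2$ and reports quarterly averages. With probability one half, a control reports quarterly averages and has $\ell_j$ uniform on $[1,3]$. Otherwise it reports monthly values and has $\ell_j$ uniform on $[3,5]$.

Here $f_t$ holds the three monthly factor values. A quarterly series has loading $\ell_j\mathbf 1/3$ and noise level $1/3$. A monthly series has loading $\ell_j$ times a coordinate vector and noise level $1/\sqrt3$.

A mixture with mass $\theta$ on monthly series has $\mathbf 1'\lambda\ge1+2\theta$. Equality can be attained for every $\lambda$ near $\lambda_1=2\cdot\mathbf 1/3$. Hence Assumption 3 holds and, near $\lambda_1$,

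$$S(\lambda)=\frac13+\frac{\sqrt3-1}{6}(\mathbf 1'\lambda-1).$$

Since $A/T_0\to I+\mathbf 1\mathbf 1'$ and $\bar f\to\mathbf 1$, Theorem 2(iii) gives

$$\frac{\sqrt{T_0}\,(\hat\alpha_1-\alpha_1)}{\sqrt{2\log\kappa}}\xrightarrow{p}-\frac{\sqrt3-1}{8}.$$

Every interval centered at the MF-SCM estimate with length $O_p(T_0^{-1/2})$ therefore has coverage tending to zero. By Theorem 1, the estimator would have been efficient had the monthly controls been discarded, or averaged to quarters. NP-SCM has the oracle property while using all the controls, and does not need to know how the treated series was aggregated.

## 7 Conclusion

We have determined the first-order error of the synthetic control estimator with many controls. It matches regression on the true factors when $J/\sqrt{T_0}\to\infty$ and the noisiest controls surround the treated unit, and it is otherwise biased in an explicit way. A noise penalty removes the second condition, and placebo inference is asymptotically exact in the oracle regime.

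Several questions remain open. Our results are pointwise in $\lambda_1$ and assume finitely many strong factors and errors that are independent across units. They do not cover a treated unit on the boundary of the hull, covariate matching, or estimated reconstruction coefficients for lower-frequency controls. The remainder in Theorem 1 vanishes only logarithmically, so a finite-sample correction based on (4.1) would also be useful.

## Appendix A. Reduction to Gaussian scores

Write $T=T_0$ and $L=\log T$. "W.h.p." means with probability tending to one. We write $X\approx Y$ if $\|X-Y\|=O_p(T^{-c})$ for some $c>0$, so powers of $L$ are absorbed. All weights sum to one, so we set $\delta_t=0$.

Index the control series by $i=(j,k)$ and the treated series by $i=1$. Let $F$ have rows $f_t'$ for $t\le T$, and let $P=FA^{-1}F'$ and $Q=I-P$. Let $\epsilon_i\in\mathbb R^T$ be the pre-treatment error paths, and let $\mathcal E$ have the control paths as columns. Stack the $\Lambda_j$ in $\Lambda$, and let $\Gamma=\operatorname{diag}(\Gamma_j)$. Put

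$$e=Q\epsilon_1,\qquad x=\mathcal E'e/\sqrt T,\qquad n=\min(J,\sqrt T)\ge T^c .$$

Assumption 2 gives $\|\Gamma_j(h)\|\le C(1+|h|)^{-2}$. Parseval's identity then gives $cI\preceq\Sigma_j\preceq CI$.

Given the $\vartheta_j$, Young's inequality shows that $\sum_{t,i}a_tw_i\epsilon_{i,t}$ is a linear form in the innovations with coefficient norm at most $C\|a\|\|w\|$. It is therefore sub-Gaussian. For quadratic forms we use the Hanson–Wright inequality (Rudelson and Vershynin, 2013),

$$\mathbb P(|\xi'M\xi-\mathbb E\xi'M\xi|>y)\le2\exp\{-c\min(y^2/\|M\|_F^2,\ y/\|M\|)\},$$

which extends to infinite sums by taking limits. By union bounds, the following hold w.h.p. for all $i$ and all $i'$ belonging to a different unit:

$$\|P\epsilon_i\|+\|e\|_\infty\le C\sqrt L,\qquad \|\epsilon_i\|^2\le CT,\qquad |\epsilon_i'Q\epsilon_{i'}|\le C\sqrt{TL}.\tag{A.1}$$

Likewise, all sample autocovariances of the $\epsilon_i$ at lags up to $T^{1/4}$ are within $C\sqrt{L/T}$ of their population values.

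For a fixed unit vector $w$ and $y\le1$, Hanson–Wright gives $\mathbb P(|\|\mathcal Ew\|^2/T-w'\Gamma w|>y)\le2e^{-cTy^2}$. Take a $1/4$-net on each set of at most $2\lceil n\rceil$ coordinates. Then w.h.p. all principal submatrices of $\mathcal E'\mathcal E/T-\Gamma$ of that size have norm at most $C\sqrt{nL/T}$. Now sort the entries of any $w$ by magnitude and cut them into blocks of length $\lceil n\rceil$. The block norms sum to at most $\|w\|+\|w\|_1/\sqrt n$. Hence w.h.p., for all $w$,

$$\big|\|\mathcal Ew\|^2/T-w'\Gamma w\big|\le CT^{-1/4}L^{1/2}\big(\|w\|^2+\|w\|_1^2/n\big).\tag{A.2}$$

We also use Theorem 1.1 of Zaitsev (1987), combined with Strassen's theorem. Let $V_l$ be finitely many independent centered vectors in $\mathbb R^k$ such that

$$|\mathbb E(V_l'u)^2(V_l'u_1)^{p-2}|\le\tfrac12p!\,(\theta\|u_1\|)^{p-2}\,\mathbb E(V_l'u)^2\quad\text{for all }u,u_1\text{ and integers }p\ge3.$$

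Then, for each $y>0$, their sum can be coupled with a centered Gaussian vector of the same covariance so that the two differ by more than $y$ with probability at most $C_ke^{-y/(C_k\theta)}$. The condition holds if each $V_l$ is an innovation coordinate times a fixed vector of norm at most $\theta/C$.

**Lemma 1.** *Let $(a_t)_{t\in\mathcal T_0\cup\mathcal T_1}$ be nonrandom with $\|a\|\le1$, and let $\zeta_j=\sum_ta_t\epsilon_{j,t}$. Let $\mathcal G$ be generated by the treated unit's innovations and all the $\vartheta_j$. On an extended probability space there are vectors $z_j$ and $\zeta_j^\dagger$, all independent given $\mathcal G$, such that conditionally $z_j\sim N(0,\Sigma_j)$ and $\zeta_j^\dagger$ is centered with bounded variance, and*

$$\|x-z\|_\infty+\|\zeta-\zeta^\dagger\|_\infty\approx0 .$$

*Proof.* Extend $e$ by zero outside $\mathcal T_0$. Then

$$\operatorname{Var}(x_j\mid\mathcal G)=\sum_h\Gamma_j(h)\,T^{-1}\sum_te_{t+h}e_t,\qquad \operatorname{Cov}(x_j,\zeta_j\mid\mathcal G)=T^{-1/2}\sum_h\Gamma_j(h)\sum_te_{t+h}a_t .$$

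Uniformly in $h$, we have $\mathbb E|T^{-1}\sum_te_{t+h}e_t-\gamma_1(h)|\le CT^{-1/2}$. Indeed, this holds for $\epsilon_1$ by Hanson–Wright, and replacing $\epsilon_1$ by $e$ costs at most $2\|\epsilon_1\|\|P\epsilon_1\|/T$. Also $\mathbb E|\sum_te_{t+h}a_t|\le C$.

The $\Gamma_j(h)$ have a common summable envelope. So, on a $\mathcal G$-event of probability tending to one, the two displayed matrices are within $T^{-1/4}$ of $\Sigma_j$ and $0$ for every $j$, and $\|e\|_\infty\le C\sqrt L$. We work conditionally on $\mathcal G$ in this event. Outside it, take fresh independent variables.

Write $x_j=\sum_\tau G_{j,\tau}\xi_{j,\tau}$ and $\zeta_j=\sum_\tau H_{j,\tau}\xi_{j,\tau}$. Then $G_{j,\tau}=0$ for $\tau>T$, and

$$\|G_{j,\tau}\|\le\frac{C\sqrt{L/T}}{1+\max(-\tau,0)},\qquad \sum_\tau\|H_{j,\tau}\|^2\le C .$$

Let $x_j^\circ$ and $\zeta_j^\circ$ be the sums over those $|\tau|\le T$ with $\|H_{j,\tau}\|\le T^{-1/4}$. Let $x_j^\bullet$ and $\zeta_j^\bullet$ be the remainders. At most $C\sqrt T$ indices with $|\tau|\le T$ are excluded, so $\|\operatorname{Var}x_j^\bullet\|\le CLT^{-1/2}$. Thus $\max_j\|x_j^\bullet\|\approx0$. Moreover, the covariance $M_j$ of $(x_j^\circ,\zeta_j^\circ)$ is within $C\sqrt L\,T^{-1/4}$ of $M_j^0=\operatorname{diag}(\Sigma_j,\operatorname{Var}\zeta_j^\circ)$.

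Apply Zaitsev's theorem with $\theta=CT^{-1/4}$. It couples $(x_j^\circ,\zeta_j^\circ)$ with $M_j^{1/2}N_j$, where $N_j$ is standard normal, to within $CLT^{-1/4}$ except with probability $J^{-2}$. Do this independently over $j$ and independently of the remainders. Put $(z_j,\zeta_j^*)=(M_j^0)^{1/2}N_j$ and $\zeta_j^\dagger=\zeta_j^*+\zeta_j^\bullet$. The claim follows from $\|M_j^{1/2}-(M_j^0)^{1/2}\|\le\|M_j-M_j^0\|^{1/2}$ and $\max_j\|N_j\|=O_p(\sqrt L)$. ∎

In particular, the pairs $(\vartheta_j,z_j)$ are i.i.d. with the law used in (4.1).

**Lemma 2.** *If $J\ge\sqrt T$, then $\|\hat s-s\|_\infty\approx0$.*

*Proof.* In step 1 of Algorithm 1, the residual of series $i$ at feasible coefficients $w$ is $\epsilon_i+\Delta(w)$, where $\Delta(w)=F(\lambda_i-\Lambda'w)-\mathcal Ew$. By (A.1),

$$|\epsilon_i'\Delta(w)|\le\|P\epsilon_i\|\|\Delta(w)\|+|\epsilon_i'Q\mathcal Ew|\le C\sqrt L\,\|\Delta(w)\|+C\sqrt T\,L^{3/2}.$$

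The matrix $J^{-1}(\mathbf 1,\Lambda)'(\mathbf 1,\Lambda)$ has a positive definite limit by Assumption 3. Deleting one unit changes it by $O(1/J)$. So w.h.p., for every $i$, the least-norm solution $w^\circ$ of $\mathbf 1'w=1$ and $\Lambda'w=\lambda_i$ on the other controls has $\|w^\circ\|_\infty\le C/J$. It is feasible for large $T$, and (A.2) gives $\|\Delta(w^\circ)\|^2\le C\sqrt T$.

Comparing the losses of the minimizer and $w^\circ$ gives $\|\hat\epsilon_i-\epsilon_i\|^2\le C\sqrt T\,L^{3/2}$. Hence every $\hat\gamma_i(h)$ with $|h|\le T^{1/4}$ is within $CLT^{-1/4}$ of its target. The autocovariances are summable, so $\max_i|\hat s_i^2-s_i^2|\le CL^2T^{-1/4}$. Since $s_i\ge c$, the result follows. ∎

## Appendix B. The population problem

Let $\psi_j(X)=\max_{\omega\ge0}\{X'\omega-\frac12\omega'\Gamma_j\omega\}$. This function is convex, with Lipschitz gradient $\omega_j(X)$. The maximizer satisfies $X\le\Gamma_j\omega$ and $X'\omega=\omega'\Gamma_j\omega$. Therefore

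$$\|\omega_j(X)\|\asymp\|X_+\|,\qquad \psi_j(X)\asymp\|X_+\|^2 .\tag{B.1}$$

Strong convexity gives, for all $\omega\ge0$,

$$\tfrac12\omega'\Gamma_j\omega-X'\omega+\psi_j(X)\ge c\|\omega-\omega_j(X)\|^2 .\tag{B.2}$$

Set $m=\max(\kappa,1)$ and $\varsigma=\min(\kappa,1)$, so that $J=mn$ and $n=\varsigma\sqrt T$. Let $\pi=0$ for MF-SCM. Let $\pi=q$ for NP-SCM, which we consider only when $\kappa\to\infty$. With $s_j=(s_{jk})_k$ and $\tilde z_j=\varsigma(z_j-\pi s_j)$, define the convex function

$$v(\lambda)=\sup_{\mu,b}D_\lambda(\mu,b),\qquad D_\lambda(\mu,b)=b'\lambda-\mu-m\,\mathbb E\psi_j(\tilde z_j+\Lambda_jb-\mu\mathbf 1).$$

Call a random vector $\omega\ge0$ *feasible for $\lambda$* if $m\,\mathbb E[(\mathbf 1,\Lambda_j)'\omega]=(1,\lambda')'$. By (B.2), every such $\omega$ satisfies

$$v(\lambda)\le m\,\mathbb E\big[\tfrac12\omega'\Gamma_j\omega-\tilde z_j'\omega\big].\tag{B.3}$$

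By Assumption 3, finitely many loadings in $\mathcal K$ have a hull containing a ball of some radius $3\rho$ about $\lambda_1$. Their $\rho$-neighborhoods have positive mass. So for some $p>0$,

$$\nu\{u'(\lambda-\lambda_1)\ge2\rho\}\ge p\quad\text{for all unit vectors }u.\tag{B.4}$$

Under Assumption 5 we also take $2\rho\le\rho_0$ and $p\le p_0$. Let $B_\rho$ and $B_{2\rho}$ denote the closed balls about $\lambda_1$.

**Lemma 3.** *Let a finite measure $\nu'$ on $\mathcal K$ satisfy (B.4). For each $\lambda^\circ\in B_{2\rho}$ there is a function $0\le g\le1/p$ with $\int g\,d\nu'=1$ and $\int g\lambda\,d\nu'=\lambda^\circ$.*

*Proof.* The attainable means form a convex set, which is compact by weak compactness. Normalized indicators of the half-spaces in (B.4) show that its support function at $u$ is at least $u'\lambda_1+2\rho$. So it contains $B_{2\rho}$. ∎

**Lemma 4.** *Let $\ell=(1+\log m)^{1/2}$. Then $|v|\le C\ell$ on $B_{2\rho}$. For $\lambda\in B_\rho$ the supremum is attained, and all maximizers have norm at most $C\ell$. A point $(\mu,b)$ is a maximizer if and only if $\omega_j(\tilde z_j+\Lambda_jb-\mu\mathbf 1)$ is feasible for $\lambda$, and this vector gives equality in (B.3).*

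*Proof.* Note that $\pi\le C\ell$. For the upper bound, use $\omega_k=g(\lambda_{jk},s_{jk})/m$ in (B.3), with $g$ from Lemma 3. For the lower bound, take $b=0$ and $\mu=C\ell$, and use (B.1) and the Gaussian tail.

Now let $\lambda\in B_\rho$ and $D_\lambda(\mu,b)\ge v(\lambda)-1$. The inequality $v(\lambda^\circ)\ge D_\lambda(\mu,b)+b'(\lambda^\circ-\lambda)$ for $\lambda^\circ\in B_{2\rho}$ gives $\|b\|\le C\ell$. By (B.1) and Jensen's inequality,

$$-C\ell\le D_\lambda(\mu,b)\le C\ell-\mu-c(-\mu-C\ell)_+^2,$$

so $|\mu|\le C\ell$. A maximizer therefore exists by continuity. Feasibility is the first-order condition of the concave function $D_\lambda$. Equality in (B.3) follows from the definition of $\psi_j$. ∎

**Lemma 5.** *Let $\kappa\to\infty$ and $\lambda^\circ\in B_\rho$.*

*(a) If $\pi=q$, then $|v(\lambda^\circ)|\le C/q$.*

*(b) If $\pi=0$, then $v(\lambda^\circ)/q\to-S(\lambda^\circ)$.*

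*(c) If $\pi=0$ and Assumption 5 holds, then $|v(\lambda^\circ)-v(\lambda_1)|\le C/q$.*

*Proof.* Here $m=\kappa$ and $\varsigma=1$. For standard normal $Z$ and $y>0$, we have $\mathbb E(Z-y)_+^2\le2\bar\Phi(y)/y^2$. Thus $\kappa\,\mathbb E(Z-q)_+^2\le2/q$.

Let $g$ be a bounded probability density with respect to $\nu$, with mean loading $\lambda^\circ$. By (2.3), the vector with entries $\omega_k=g(\lambda_{jk},s_{jk})1\{z_{jk}>qs_{jk}\}/q$ is feasible for $\lambda^\circ$. Then (B.3) gives

$$v(\lambda^\circ)\le-(q-\pi)\int gs\,d\nu+C\|g\|_\infty/q .\tag{B.5}$$

(a) Use (B.5) with $g$ from Lemma 3, together with $v(\lambda^\circ)\ge D_{\lambda^\circ}(0,0)\ge-C/q$.

(b) Let $\lambda\mapsto\mu_0-b_0'\lambda$ be an affine majorant of $S$ that touches it at $\lambda^\circ$. At $(\mu,b)=q(\mu_0,b_0)$, the argument of $\psi_j$ is at most $z_j-qs_j$. Hence $v(\lambda^\circ)\ge-qS(\lambda^\circ)-C/q$.

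For the converse, note that the means of $(\lambda,s)$ under bounded densities are dense in $\operatorname{conv}\mathcal K$. Given $\varepsilon\in(0,1)$, choose such a density with mean $(\lambda^a,s^a)$ within $\varepsilon\rho$ of $(\lambda^\circ,S(\lambda^\circ))$. Lemma 3 supplies another with mean loading $\lambda^\circ+(\lambda^\circ-\lambda^a)/\varepsilon\in B_{2\rho}$. Their mixture in the proportions $1:\varepsilon$ has mean loading $\lambda^\circ$ and mean noise level at least $S(\lambda^\circ)-C\varepsilon$. Apply (B.5) and let $\varepsilon\to0$.

(c) Let $\mu>0$ solve $\kappa\int_{s\ge s_0}\bar\Phi(\mu/s)\,d\nu=\mu$. Then $\mu\ge s_0q/2$ for large $\kappa$. Otherwise the left side would be at least $cq\,\bar\Phi(q/2)/\bar\Phi(q)$, which is of larger order than $q$.

Since $\bar\Phi(\mu/s)$ increases in $s$, we have $\kappa\int\bar\Phi(\mu/s)\,d\nu\le C\mu$. Therefore $v(\lambda^\circ)\ge D_{\lambda^\circ}(\mu,0)\ge-\mu-C/\mu$.

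The probability measure $d\nu'=(\kappa/\mu)1\{s\ge s_0\}\bar\Phi(\mu/s)\,d\nu$ reweights $\nu$ by a function of $s$ alone. It satisfies (B.4) by Assumption 5. Take $g$ from Lemma 3 for $\nu'$, and put

$$\omega_k=g(\lambda_{jk},s_{jk})\,1\{s_{jk}\ge s_0,\ z_{jk}>\mu\}/\mu .$$

This vector is feasible for $\lambda^\circ$, and (B.3) gives $v(\lambda^\circ)\le-\mu+C/\mu$. Since $\mu$ does not depend on $\lambda^\circ$, the claim follows. ∎

## Appendix C. From the sample to the population problem

Let $R=F(\lambda_1-\hat\lambda)+\epsilon_1-\mathcal E\hat w$ be the residual vector, and let $\hat b=\varsigma\hat\beta=(n/T)F'R$.

**Proposition 1.** *Under Assumptions 1–4, the following hold for MF-SCM, and for NP-SCM when $\kappa\to\infty$.*

*(a) For each fixed $\lambda\in B_\rho$, $\ \hat b'(\lambda-\lambda_1)\le v(\lambda)-v(\lambda_1)+O_p(T^{-c})$.*

*(b) For $\zeta$ as in Lemma 1, $\ \hat w'\zeta\approx0$.*

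*(c) $\|R\|^2/T\xrightarrow{p}\gamma_1(0)$.*

*Proof.* Fix $a$ and take the coupling of Lemma 1.

*Step 1: the noise part of the loss.* Define

$$\mathcal N(w)=\frac n{2T}\|Q\mathcal Ew\|^2-\varsigma(x-\pi\hat s)'w,\qquad \mathcal N^*(w)=\frac n2w'\Gamma w-\tilde z'w .$$

By (A.1), (A.2) and Lemmas 1 and 2, w.h.p., for all $w\in\mathcal H$,

$$|\mathcal N(w)-\mathcal N^*(w)|\le T^{-c}(1+n\|w\|^2),\qquad \mathcal N(w)\ge cn\|w\|^2-C\sqrt L .\tag{C.1}$$

*Step 2: the first-order condition.* For all $w\in\mathcal H$, optimality of $\hat w$ gives

$$(\pi\sqrt T\hat s-\Lambda F'R-\mathcal E'R)'(w-\hat w)\ge0 .$$

Since $QR=e-Q\mathcal E\hat w$, we have $\nabla\mathcal N(\hat w)=(n/T)(\pi\sqrt T\hat s-\mathcal E'QR)$. Convexity of $\mathcal N$ therefore yields

$$\mathcal N(w)-\mathcal N(\hat w)\ge\hat b'(\Lambda'w-\hat\lambda)+(n/T)(PR)'\mathcal E(w-\hat w).$$

Here $(n/T)\|PR\|=\|A^{-1/2}\hat b\|\le C\|\hat b\|/\sqrt T$, and $\|P\mathcal E(w-\hat w)\|\le C\sqrt L$ by (A.1). By the definition of $\hat b$,

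$$\lambda_1-\hat\lambda=(T/n)A^{-1}\hat b+A^{-1}F'(\mathcal E\hat w-\epsilon_1).\tag{C.2}$$

The last term has norm at most $C\sqrt{L/T}$, and $\hat b'A^{-1}\hat b\ge0$. Hence w.h.p., for all $w\in\mathcal H$,

$$\mathcal N(w)-\mathcal N(\hat w)\ge\hat b'(\Lambda'w-\lambda_1)-C\|\hat b\|\sqrt{L/T}.\tag{C.3}$$

*Step 3: comparison weights.* Fix $\lambda\in B_\rho$ and a maximizer $(\mu,b)$ of $D_\lambda$. Its norm is at most $C\sqrt L$ by Lemma 4. Put

$$X_j=\tilde z_j+\Lambda_jb-\mu\mathbf 1,\qquad \omega_j^*=\omega_j(X_j),\qquad w_j^\lambda=\omega_j^*/n .$$

Let $W_j$ be any of $\mathbf 1'\omega_j^*$, a coordinate of $\Lambda_j'\omega_j^*$, $\|\omega_j^*\|^2$, $\omega_j^{*\prime}\Gamma_j\omega_j^*$, $\tilde z_j'\omega_j^*$ or $\psi_j(X_j)$. By (B.1),

$$|W_j|\le C(\sqrt L+\|z_j\|)\|\omega_j^*\|,\qquad \|\omega_j^*\|\le C(\sqrt L+\|z_j\|).$$

Feasibility gives $m\,\mathbb E\|\omega_j^*\|\le1$. Splitting at $\|z_j\|\le C\sqrt L$, we obtain $m\,\mathbb E|W_j|\le C\sqrt L$ and $m\,\mathbb EW_j^2\le CL^{3/2}$. Since $J=mn$, Chebyshev's inequality gives

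$$n^{-1}\sum_jW_j\approx m\,\mathbb EW_j .\tag{C.4}$$

With Lemma 4, this shows $\mathbf 1'w^\lambda\approx1$, $\Lambda'w^\lambda\approx\lambda$, $\mathcal N^*(w^\lambda)\approx v(\lambda)$ and $n\|w^\lambda\|^2=O_p(\sqrt L)$. So $\bar w^\lambda=w^\lambda/\mathbf 1'w^\lambda\in\mathcal H$ satisfies, by (C.1),

$$\Lambda'\bar w^\lambda\approx\lambda,\qquad \mathcal N(\bar w^\lambda)\approx v(\lambda).\tag{C.5}$$

*Step 4: preliminary bounds.* Apply (C.3) to $\bar w^\lambda$ at the $2r$ points obtained by moving $\lambda_1$ by $\pm\rho$ along a coordinate axis. By (C.1), (C.5) and Lemma 4, w.h.p.,

$$cn\|\hat w\|^2+\rho\|\hat b\|_\infty\le C\sqrt L+o_p(1)\|\hat b\| .$$

Thus $\|\hat b\|+n\|\hat w\|^2=O_p(\sqrt L)$. It follows that $\hat\lambda\approx\lambda_1$ by (C.2), and $\mathcal N(\hat w)\approx\mathcal N^*(\hat w)$ by (C.1). Also $\|PR\|^2/T\approx0$, and $\|\mathcal E\hat w\|^2/T\approx0$ by (A.2). Since $R=PR+e-Q\mathcal E\hat w$, part (c) follows.

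*Step 5: duality.* From now on, let $(\mu,b)$ and $X_j$ be those of Step 3 for $\lambda=\lambda_1$, and write $w^*=w^{\lambda_1}$. Apply (B.2) to $\omega=n\hat w_j$, divide by $n$, and sum over $j$:

$$\mathcal N^*(\hat w)\ge b'\hat\lambda-\mu-n^{-1}\sum_j\psi_j(X_j)+cn\|\hat w-w^*\|^2 .$$

By (C.4) and Step 4, the first three terms on the right sum to $v(\lambda_1)+O_p(T^{-c})$. Combining this with (C.3) and (C.5) gives, for each fixed $\lambda\in B_\rho$,

$$\hat b'(\lambda-\lambda_1)+cn\|\hat w-w^*\|^2\le v(\lambda)-v(\lambda_1)+O_p(T^{-c}).$$

This proves (a). Taking $\lambda=\lambda_1$ also gives $n\|\hat w-w^*\|^2\approx0$.

*Step 6: averages of the errors.* We claim that $w^*$ has $O_p(n\sqrt L)$ nonzero entries. This is trivial if $\kappa\le1$. If $\kappa>1$, then given $\vartheta_j$ the variable $X_{jk}$ is normal, with standard deviation in $[c,C]$ and mean at most $C\sqrt L$ in absolute value. The inequality $\bar\Phi(y)\le C(1+y_+)\mathbb E(Z-y)_+$ and (B.1) give

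$$\mathbb P(\omega_j^*\ne0)\le\mathbb E\sum_k1\{X_{jk}>0\}\le C\sqrt L\,\mathbb E\|\omega_j^*\|\le C\sqrt L/m,$$

which proves the claim. By Cauchy–Schwarz on the support of $w^*$,

$$\|\hat w-w^*\|_1=2\sum_i(w_i^*-\hat w_i)_++1-\mathbf 1'w^*\approx0 .$$

Since $\|\zeta\|_\infty=O_p(\sqrt L)$, Lemma 1 now gives $\hat w'\zeta\approx w^{*\prime}\zeta^\dagger$. Given $\mathcal G$ and $z$, the right side is centered with variance at most $C\|w^*\|^2\approx0$. This proves (b). ∎

## Appendix D. Proofs of Theorems 1 and 2 and Corollary 1

For either estimator we have the exact identities

$$A^{1/2}(\hat\lambda-\lambda^{\rm or})=-\sqrt TA^{-1/2}\hat\beta-A^{-1/2}F'\mathcal E\hat w,\qquad \hat\alpha_1-\alpha_1^{\rm or}=\bar f'(\lambda^{\rm or}-\hat\lambda)-\frac1{T_1}\sum_{t\in\mathcal T_1}\sum_j\hat w_j'\epsilon_{j,t}.$$

Apply Proposition 1(b) with $a$ equal to each column of $FA^{-1/2}$, and with $a_t=T_1^{-1/2}1\{t\in\mathcal T_1\}$. Since $\|A^{-1/2}\bar f\|\le d_T$ and $T_1^{-1/2}\le d_T$, this proves (4.2) for both estimators.

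**Proof of Theorem 1.** Apply Proposition 1(a) at the $2r$ points of Step 4. Lemma 5(a) or 5(c) then gives $\hat\beta=O_p(1/q)$. As $\|\sqrt TA^{-1/2}\|\le C$, (4.2) yields (3.1).

Next, $\alpha_1^{\rm or}-\alpha_1=\sum_tk_t\epsilon_{1,t}$, where $k_t=-\bar f'A^{-1}f_t$ on $\mathcal T_0$ and $k_t=1/T_1$ on $\mathcal T_1$. We have $\|k\|=d_T$, so the spectral bounds put the variance between $cd_T^2$ and $Cd_T^2$. The additional conditions give $\|k\|_\infty=o(d_T)$. Every innovation then has a coefficient that is uniformly $o(d_T)$, and Lindeberg's theorem applies. ∎

**Proof of Theorem 2.** We use the following consequence of Proposition 1(a). Let $u_T$ equal $1$, $q$ or $1/q$, the last two only when $\kappa\to\infty$. Suppose that $\{v(\lambda)-v(\lambda_1)\}/u_T\to v_\infty(\lambda)-v_\infty(\lambda_1)$ on $B_\rho$ for a convex function $v_\infty$. Then

$$\operatorname{dist}\big(\hat b/u_T,\ \partial v_\infty(\lambda_1)\big)\xrightarrow{p}0 .\tag{D.1}$$

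Indeed, the $2r$ points of Step 4 show that $\hat b/u_T$ is tight. Every subsequential weak limit satisfies the subgradient inequality almost surely on a countable dense subset of $B_\rho$, and hence is a subgradient.

*(i) and (ii).* Here $(m,\varsigma)$ converges. The function $D_\lambda$ is jointly continuous in $(m,\varsigma,\mu,b)$, and its maximizers stay bounded by Lemma 4. So $v$ converges to the function $v_\infty$ defined by the limiting values of $(m,\varsigma)$. This function is the convex conjugate of $b\mapsto\min_\mu\{\mu+m\mathbb E\psi_j\}$. Its subgradients at $\lambda_1$ are therefore the $b$-components of the maximizers of $D_{\lambda_1}$.

If $\kappa\to0$, then $m=1$, $\varsigma\to0$ and $\hat b=\kappa\hat\beta$. By Lemma 4 the subgradients form the set $\mathcal B_0$, so (D.1) gives (i).

If $\kappa_0>0$, use $m\varsigma=\kappa_0$ and the positive homogeneity of $\omega_j$. Dividing $(\mu,b)$ by $\varsigma$ turns the feasibility condition into (4.1). For uniqueness, note that $\psi_j(X)=\frac12X'\Gamma_j^{-1}X$ on the open cone $\Gamma_j(0,\infty)^{K_j}$, and that $z_j$ has a positive density. So $X\mapsto\mathbb E[\psi_j(\tilde z_j+X)\mid\vartheta_j]$ is strictly convex. Since $\mathcal C$ has an interior, $\Lambda_jb-\mu\mathbf 1$ vanishes almost surely only if $(\mu,b)=0$. Hence $D_{\lambda_1}$ is strictly concave, and (ii) follows.

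If $\beta=0$, the first equation of (4.1) determines $\mu$. In case (ii) this follows from strict convexity. In case (i) it follows from $\omega_j(-\mu\mathbf 1)=(-\mu)_+\omega_j(\mathbf 1)$. The remaining equations then determine $\lambda_1$, which proves the last assertion of the theorem.

*(iii).* Combine Lemma 5(b) with (D.1) for $u_T=q$.

*(iv).* Let $\gamma$ be the common variance and $\chi(y)=\mathbb E(Z-y)_+^2$. Substituting $b=s\eta/q$ and $\mu=sq+s\mu_1/q$ gives

$$q(D_\lambda+sq)=s(\eta'\lambda-\mu_1)-\frac{s^2}{2\gamma}\,\mathbb E\Big[q\kappa\,\chi\Big(q+\frac{\mu_1-\eta'\lambda_j}q\Big)\Big].$$

We have $\chi(y)\sim2\bar\Phi(y)/y^2$. By (2.3), $q\kappa\chi(q+y/q)\to2e^{-y}$ locally uniformly in $y$. The displayed concave functions of $(\mu_1,\eta)$ therefore converge to

$$s(\eta'\lambda-\mu_1)-(s^2/\gamma)\,\mathbb Ee^{\eta'\lambda_j-\mu_1}.$$

This limit has a unique maximizer for interior $\lambda$, so the maxima converge as well. Up to an additive constant, the limiting maximum is $s\sup_\eta\{\eta'\lambda-\log\mathbb Ee^{\eta'\lambda_j}\}$. Its gradient at $\lambda_1$ is $s\eta$, with $\eta$ as in the statement. Apply (D.1) with $u_T=1/q$. ∎

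**Proof of Corollary 1.** By (4.2), the stated property is equivalent to $\hat\beta\xrightarrow{p}0$. If $\kappa_0<\infty$, Theorem 2 rules this out for all but one $\lambda_1$.

Now let $\kappa_0=\infty$. If $\lambda_1\notin\mathcal C^*$, then $\lambda_1$ does not maximize $S$. The closed set $\partial S(\lambda_1)$ then excludes zero, and $\|\hat\beta\|\xrightarrow{p}\infty$. If $\lambda_1$ is interior to $\mathcal C^*$, the argument for (B.4) gives Assumption 5 with $s_0$ the largest noise level, and Theorem 1 applies. The boundary of $\mathcal C^*$ has Lebesgue measure zero. ∎

## Appendix E. Proof of Theorem 3

Set $\varrho_1=1$, and put $\alpha_j=0$ for $j\in\mathcal P$. With $k_t$ as in Appendix D, define for $j\in\mathcal P\cup\{1\}$

$$t_j=\frac{\sqrt{\gamma_1(0)}\,(\hat\alpha_j-\alpha_j)}{d_T\hat\sigma_j},\qquad U_j=\frac{\sum_tk_t\epsilon_{j,t}}{\varrho_jd_T}.$$

Given the characteristics, the $U_j$ are i.i.d. Their law does not depend on the characteristics, and their variance lies in $[c,C]$.

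*(i)* A linear combination, with unit coefficient norm, of independent variables with densities at most $M$ has density at most $\sqrt2M$ (Rudelson and Vershynin, 2015, Theorem 1.2). Apply this to a finite part of $U_1$ that carries half its variance. It follows that the distribution function $G_T$ of $|U_1|$ is Lipschitz, uniformly in $T$.

Theorem 1 and Proposition 1(c) give $t_1-U_1\xrightarrow{p}0$. Next condition on $\vartheta_j\in\mathcal D$. The other $J-1$ controls are still i.i.d., and their noise levels relative to unit $j$ are the original ones multiplied by $\varrho_j$. The same two results give $t_j-U_j\to0$ in conditional probability, for almost every such $\vartheta_j$.

By symmetry and dominated convergence, for each $\varepsilon>0$,

$$\mathbb E\Big[J^{-1}\#\{j\in\mathcal P:|t_j-U_j|>\varepsilon\}\Big]\to0 .$$

Also, $|\mathcal P|/J$ has a positive limit. By the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical distribution function of the $|U_j|$ is uniformly within $o_p(1)$ of $G_T$. Since $G_T$ is Lipschitz, the same holds for the empirical distribution function of the $|t_j|$, and for the distribution function of $|t_1|$. This proves the first claim.

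The interval covers $\alpha_1$ exactly when the fraction of $j\in\mathcal P$ with $|t_j|<|t_1|$ is below $1-\alpha$. That fraction equals $G_T(|U_1|)+o_p(1)$, and $G_T(|U_1|)$ is uniformly distributed. This proves the second claim.

*(ii)* Here $\sqrt Td_T$ has a finite positive limit. By Theorem 2(ii) and Proposition 1(c), $t_j$ is conditionally tight for almost every $\vartheta_j\in\mathcal D$. Dominated convergence and Markov's inequality then show that the $(1-\alpha)$ quantile of the $|t_j|$ is tight. This quantile does not involve the treated unit, so its law is free of $\lambda_1$. Moreover,

$$t_1=U_1+\frac{f_\infty'\Sigma_f^{-1}\beta}{\sqrt Td_T}+o_p(1),$$

where $\beta$ solves (4.1). It remains to show that $\beta$ can take any value.

Given $\beta\in\mathbb R^r$, choose $\mu$ to solve the first equation of (4.1). This is possible because its left side is continuous in $\mu$ and ranges from $\infty$ to $0$. Define $\lambda_1$ by the remaining equations. Each coordinate of $\omega_j(z_j+\Lambda_j\beta-\mu\mathbf 1)$ has a positive mean given $\vartheta_j$. So $\lambda_1$ is a mean of the loadings with almost surely positive weights, and it lies on no supporting hyperplane of $\mathcal C$. Thus $\lambda_1$ is interior. Letting $f_\infty'\Sigma_f^{-1}\beta\to\infty$ drives the limiting coverage to zero. ∎
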